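# The width of read-once branching programs for the coin problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the coin problem, a read-once branching program of length $n$ and width $w$ must decide whether its input bits have mean $\beta$ or $-\beta$. We show that, for $w\ge C\log^4 n$, the best possible advantage is of order $\min\{1,\beta\sqrt n,\beta(nw)^{1/3}\}$. Thus the optimal width for bias $n^{-\gamma}$ is $\Theta(n^{3\gamma-1})$ when $1/3<\gamma<1/2$, and it is at most polylogarithmic at the critical exponent $\gamma=1/3$ found by Braverman, Garg and Zamir. The impossibility result holds for arbitrary acyclic programs, which need $\Omega(\beta^{-3})$ query vertices, and is proved with a family of parabolic barriers. The matching program is a counter that is stored at full precision only inside a randomly moving window.

## 1 Introduction

A coin is tossed $n$ times, giving independent variables $x_1,\dots,x_n\in\{-1,1\}$ with common mean $b$. An observer knows that $b=\pm\beta$ for a given $\beta\in(0,1]$ and wants to find the sign, but has only $w$ states of memory. The observer starts in a fixed state $y_0$, updates it by
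$$
y_t=T_t(y_{t-1},x_t)\in\{1,\dots,w\},\qquad t=1,\dots,n,
$$
and accepts or rejects according to $y_n$. The maps $T_t$ are arbitrary and may depend on $t$. This is an ordered read-once branching program of *length* $n$ and *width* $w$.

Let $a(b)$ be the probability of acceptance. The *advantage* of the program is $a(\beta)-a(-\beta)$, and $\mathrm{Adv}(n,w,\beta)$ denotes its maximum over programs of length $n$ and width $w$. A program *solves the coin problem* if $a(\beta)\ge 2/3$ and $a(-\beta)\le 1/3$. We write $W(n,\beta)$ for the least width of such a program. This quantity is finite only when $\beta\gtrsim n^{-1/2}$, and the question is how it depends on $n$ and $\beta$ in that range.

**Example.** Start a counter at $L/2$ and add the tosses to it until it reaches $0$ or $L$. By the gambler's ruin formulas, this solves the coin problem with $L=O(\beta^{-1})$ and $n=O(\beta^{-2})$. The product of the length and the width is $O(\beta^{-3})$.

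We will show that this product cannot be reduced, and that it can be divided between length and width almost at will.

The first assertion does not need the layered structure. An *acyclic program* is a finite directed acyclic graph with one source, whose sinks are labeled "accept" or "reject." Each non-sink vertex is of one of two types. At a *query vertex*, a fresh toss of the coin selects one of two outgoing edges. At a *chance vertex*, an outgoing edge is selected with probabilities that do not depend on $b$. A program of length $n$ and width $w$ is an acyclic program with at most $nw$ query vertices.

**Theorem 1.1.** *For every acyclic program with $S$ query vertices,*
$$
|a'(b)|\le \tfrac32 S^{1/3}\qquad\text{for all }|b|\le 1/2. \tag{1.1}
$$
*Consequently, $|a(\beta)-a(-\beta)|\le 3\beta S^{1/3}$ for all $\beta\in(0,1]$.*

The second theorem shows that the bound is attained even by very narrow programs.

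**Theorem 1.2.** *There are absolute constants $c,C_0>0$ such that, for all $n\ge2$, $w\ge C_0\log^4n$ and $\beta\in(0,1]$,*
$$
c\min\{1,\beta\sqrt n,\beta(nw)^{1/3}\}\le \mathrm{Adv}(n,w,\beta)\le 3\min\{1,\beta\sqrt n,\beta(nw)^{1/3}\}. \tag{1.2}
$$
*The upper bound holds for every $w$.*

**Corollary 1.3.** *There is an absolute constant $C$ such that, whenever $Cn^{-1/2}\le\beta\le1$,*
$$
\frac1{729\,n\beta^3}\le W(n,\beta)\le C\Big(\frac1{n\beta^3}+\log^4n\Big).
$$
*In particular, $W(n,n^{-\gamma})=\Theta(n^{3\gamma-1})$ for $1/3<\gamma<1/2$, and $W(n,n^{-1/3})=O(\log^4n)$.*

*Remark 1.4.* Braverman, Garg and Woodruff [3] proved that polynomial width is needed when $\beta$ is of order $n^{-1/2}$. The closest earlier work is that of Braverman, Garg and Zamir [4]. For $\beta=n^{-\gamma}$, they showed that width $O(\log n)$ suffices if $\gamma<1/3$, and that polynomial width is necessary if $\gamma>1/3$. This locates the transition and, away from it, gives the memory $\log W$ up to a constant factor. To our knowledge, neither the order of $W$ above the transition nor the behavior at $\gamma=1/3$ was known. Corollary 1.3 gives $\log W$ up to an additive constant above the transition, and it places the critical exponent on the polylogarithmic side. Lower bounds for several passes over the input are proved in [2].

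*Remark 1.5.* Some restriction on $w$ is needed in Theorem 1.2. The coin theorem of Brody and Verbin [5], sharpened by Steinberger [10], says that a program of fixed width $w$ cannot detect a bias much smaller than $(\log n)^{-(w-2)}$. We do not determine the smallest width at which (1.2) begins to hold.

*Remark 1.6.* It is essential that $T_t$ may depend on $t$, as in Cover's model [7]. Hellman and Cover [8] showed that a time-invariant machine needs $\Omega(1/\beta)$ states, however many tosses it sees. The trade-off in Theorem 1.2 takes place at widths $w\ll1/\beta$, so it has no counterpart for such machines. Both models are discussed in the survey [1].

*Remark 1.7.* Our construction uses an idea of [4], where a recursive majority is evaluated without storing a stack, improving on the simulation of Valiant's formula [12]. The idea is to arrange the recursion so that the widths of its levels add rather than multiply. To reach the critical exponent, and to lose only a constant in (1.2), we must also make the loss in efficiency at each level tend to zero. We do this using unbiased randomized rounding, in the spirit of approximate counting [9]. The proof of Theorem 1.1 borrows the device of touching by paraboloids from the Alexandrov–Bakelman–Pucci method [6].

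### 1.1 Boolean functions

Suppose that $f:\{-1,1\}^n\to\{0,1\}$ is computed by a branching program in which no variable is read twice along any path. The order of the variables may depend on the path. On independent inputs of mean $b$, such a *read-once program* behaves as an acyclic program. We write $\hat f(i)=\mathbb E_0[f(x)x_i]$, where $\mathbb E_b$ denotes expectation when the mean is $b$.

**Corollary 1.8.** *Let $f$ be computed by a read-once program with $S$ query vertices.*

1. *We have $\sum_i|\hat f(i)|\le\frac32S^{1/3}$.*
2. *If $n$ is odd and $f$ agrees with the majority function on at least a fraction $\frac12+\varepsilon$ of the inputs, where $\varepsilon>0$, then $S\ge c_\varepsilon n^{3/2}$ with $c_\varepsilon>0$ depending only on $\varepsilon$. In particular, an ordered program for $f$ has width at least $c_\varepsilon\sqrt n$.*

Both orders are attained by the counter of the Example, with $L$ a suitable constant multiple of $\sqrt n$.

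### Plan of the paper

Section 2 describes a counter with only two scales and explains what must change when there are many. Section 3 contains the proofs of Theorems 1.1 and 1.2 and of Corollary 1.3. Corollary 1.8 is proved in Section 4.

## 2 The two-scale version of the counter

This section is informal, and the proofs do not rely on it.

We want to run the counter of the Example on $[0,L]$ with far fewer than $L$ states. Choose a random window of length $D\ll L$, independently of the counter, and keep it for about $D^2$ tosses. A toss is added to the counter only if the counter lies in the window. Afterwards, round the counter without bias to a grid whose spacing is a small fraction of $D$, and choose a new window. The windows can be fixed in advance, so they cost no memory. At any time the counter is either on the grid or in the current window, and the width is $O(D+L/D)$.

About a fraction $D/L$ of the tosses are counted. To detect a bias $\beta\approx1/L$, we need about $L^2$ counted tosses, and hence $n\approx L^3/D$. If $D\ge\sqrt L$, this gives $nw\approx\beta^{-3}$.

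For smaller $D$ the grid itself is too large, so we nest windows inside windows. Each level then causes some loss, because the counter may leave its window and because rounding adds variance. A constant loss per level would accumulate over an unbounded number of levels. We therefore move each window long before the counter is likely to leave it, and we round on a scale much smaller than the distance the counter has traveled. This makes the relative loss $O(1/r)$ per level, at a cost of $O(r^3)$ states per level. Taking $r$ of order $\log n$ keeps the total loss bounded.

## 3 The coin problem

We prove Theorem 1.1 in Section 3.1. The program for Theorem 1.2 is defined in Section 3.2 and analyzed in Section 3.3. Its parameters are chosen in Section 3.4.

### 3.1 The barriers

Fix an acyclic program and a mean $b\in[-1/2,1/2]$. For an event $A$ determined by the computation path, $\mathbb P_b(A)$ is a polynomial in $b$. We set
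$$
F(A)=\mathbb P_b(A),\qquad s(A)=\partial_b\mathbb P_b(A).
$$
Fix $\kappa>0$, and for $\eta\in\mathbb R$ define
$$
\Phi_\eta(A)=s(A)-\eta F(A)-\frac\kappa2F(A)\big(1-F(A)\big).
$$
This is the height of the point $(F(A),s(A))$ above a parabola with tilt $\eta$.

List the non-sink vertices in a topological order $v_1,\dots,v_m$. For $0\le j\le m$, let $Y_j$ be the first vertex on the computation path that is not in $\{v_1,\dots,v_j\}$. Thus $Y_0$ is the source and $Y_m$ is the sink reached. We have $Y_j=Y_{j-1}$ unless $Y_{j-1}=v_j$, in which case $Y_j$ is obtained by taking one step from $v_j$. Let $\mathcal F_j$ be the finite family of events determined by $Y_j$, and put
$$
M_j(\eta)=\max_{A\in\mathcal F_j}\Phi_\eta(A).
$$
The next lemma shows that one vertex can raise $M_j$ only slightly, and only for a bounded range of tilts.

**Lemma 3.1.** *If $v_j$ is a chance vertex, then $M_j\le M_{j-1}$. If $v_j$ is a query vertex, then*
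$$
\int_{\mathbb R}\big(M_j(\eta)-M_{j-1}(\eta)\big)_+\,d\eta\le\frac8\kappa .
$$

*Proof.* Let $V=\{Y_{j-1}=v_j\}$ and $p=F(V)$. Consider an event $A=\{Y_j\in B\}$, and set $A_0=\{Y_{j-1}\in B\setminus\{v_j\}\}$. Let $q=q(b)$ be the probability that a step from $v_j$ leads into $B$, and let $q'$ be its derivative. Then
$$
F(A)=F(A_0)+qp,\qquad s(A)=s(A_0)+q\,s(V)+q'p .
$$
For $u\in[0,1]$, write $F_u=F(A_0)+up$ and define
$$
\psi(u)=s(A_0)+u\,s(V)-\eta F_u-\frac\kappa2F_u(1-F_u).
$$
This is a quadratic function with $\psi''=\kappa p^2$, and
$$
\Phi_\eta(A)=\psi(q)+q'p. \tag{3.1}
$$
Its endpoint values are $\psi(0)=\Phi_\eta(A_0)$ and $\psi(1)=\Phi_\eta(A_0\cup V)$. Both events belong to $\mathcal F_{j-1}$, so both values are at most $M_{j-1}(\eta)$. If $q'p=0$, convexity gives $\Phi_\eta(A)\le M_{j-1}(\eta)$. This proves the assertion for chance vertices.

Now suppose that $M_j(\eta)>M_{j-1}(\eta)$, and let $A=A_\eta$ attain $M_j(\eta)$. Then $q'p\ne0$. Hence $p>0$ and $q=(1\pm b)/2$, so that $q\in[1/4,3/4]$ and $|q'|=1/2$. We have $\psi'(q)=p\,\mu(\eta)$, where
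$$
\mu(\eta)=\frac{s(V)}p-\eta-\frac\kappa2+\kappa F(A_\eta). \tag{3.2}
$$
Expand $\psi$ about $q$, and evaluate it at $1$ if $\mu(\eta)\ge0$ and at $0$ otherwise. Each endpoint is at distance at least $1/4$ from $q$, so
$$
M_{j-1}(\eta)\ge\psi(q)+\frac{p|\mu(\eta)|}4+\frac{\kappa p^2}{32}.
$$
Together with (3.1), this gives
$$
0<M_j(\eta)-M_{j-1}(\eta)\le\frac p2-\frac{p|\mu(\eta)|}4-\frac{\kappa p^2}{32}.
$$
It follows that
$$
|\mu(\eta)|<2\qquad\text{and}\qquad M_j(\eta)-M_{j-1}(\eta)\le\frac2\kappa. \tag{3.3}
$$

It remains to bound the set of tilts at which there is an increase. Let $\eta_1<\eta_2$ be two of them. Adding the inequalities
$$
\Phi_{\eta_1}(A_{\eta_1})\ge\Phi_{\eta_1}(A_{\eta_2}),\qquad \Phi_{\eta_2}(A_{\eta_2})\ge\Phi_{\eta_2}(A_{\eta_1})
$$
gives $F(A_{\eta_1})\ge F(A_{\eta_2})$. By (3.2) and (3.3),
$$
\eta_2-\eta_1\le\mu(\eta_1)-\mu(\eta_2)<4.
$$
Thus the integrand in the lemma vanishes outside an interval of length $4$, and it is at most $2/\kappa$. ∎

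*Proof of Theorem 1.1.* Let $G=|a'(b)|$, and assume that $G>0$. Either acceptance or rejection is an event $A\in\mathcal F_m$ with $s(A)=G$. Its probability $F=F(A)$ lies in $(0,1)$, since otherwise its derivative would vanish. Choose $\kappa=8G/3$. As $F(1-F)\le1/4$, we obtain
$$
M_m(\eta)\ge\frac{2G}3-\eta F.
$$
The family $\mathcal F_0$ consists of the empty event and the certain event. Therefore $M_0(\eta)=\max\{0,-\eta\}$, and $M_m\ge M_0$ because these events also belong to $\mathcal F_m$. Integrating separately over positive and negative $\eta$, we find
$$
\int_{\mathbb R}(M_m-M_0)\,d\eta\ge\frac12\Big(\frac{2G}3\Big)^2\Big(\frac1F+\frac1{1-F}\Big)\ge\frac{8G^2}9.
$$
By Lemma 3.1, the left side is at most $8S/\kappa=3S/G$. Hence $G^3\le27S/8$, which is (1.1).

For $\beta\le1/2$, the bound on the advantage follows by integration. For $\beta>1/2$, the bound exceeds $1$ unless $S=0$, in which case the advantage is zero. ∎

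### 3.2 The multiscale counter

We first construct a randomized program. Its parameters are positive integers $r,D_0,\rho$ and an integer $K\ge0$ such that
$$
32\mid r,\qquad r^2\mid D_0,\qquad K+1\le r/32,\qquad 4\le\rho\le4r. \tag{3.4}
$$
For $0\le k\le K$, define the integers
$$
D_k=r^kD_0,\qquad g_k=\frac{D_k}{r^2},\qquad V_k=\frac{D_k^2}{r^3},
$$
and let $L=\rho D_K$. A *$k$-window* is a closed interval of length $D_k$ with endpoints in $g_k\mathbb Z$. Its *core* consists of its points at distance at least $2D_k/r$ from both endpoints.

The program maintains an integer $X\in[0,L]$. To *round $X$ to $g\mathbb Z$* means to replace it by one of the two neighboring multiples of $g$, with probabilities chosen to preserve its mean. A multiple of $g$ is left unchanged. This operation has variance at most $g^2/4$.

For a $k$-window $I$, we define a routine $\mathrm{Run}(k,I)$ recursively.

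- $\mathrm{Run}(0,I)$ reads $V_0$ tosses. Each toss is added to $X$ if $X$ is in the interior of $I$ at that moment. Such a toss is said to be *counted*.
- For $k\ge1$, $\mathrm{Run}(k,I)$ makes $r^3$ successive calls $\mathrm{Run}(k-1,J)$. For each call, $J$ is chosen independently and uniformly among the $(k-1)$-windows contained in $I$.
- A call $\mathrm{Run}(k,I)$, at any level, is *active* if $X$ is in the interior of $I$ when the call begins. An active call ends by rounding $X$ to $g_k\mathbb Z$.

The full program starts from $X=L/2\in g_K\mathbb Z$. It makes $\rho^3r^3/2^{10}$ calls $\mathrm{Run}(K,J)$, with $J$ chosen independently and uniformly among the $K$-windows in $[0,L]$. It then accepts with probability $X/L$.

An inactive call reads its tosses but never changes $X$. An active call $\mathrm{Run}(k,I)$ keeps $X$ in $I$. Moreover, $X\in g_k\mathbb Z$ both at its start and at its end, as follows inductively from $g_{k-1}\mid g_k$. The sequence of windows does not depend on the tosses.

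**Lemma 3.2.** *For every realization of its internal randomness, the program is an ordered read-once branching program of length $L^3/(2^{10}D_0)$ and width at most $D_0+r^4$.*

*Proof.* We implement each rounding, and the final decision, with an independent uniform random variable. Fixing these variables and all the windows makes every update a deterministic function of the time, the toss and $X$.

A call at level $K$ reads $r^{3K}V_0=D_K^3/(r^3D_0)$ tosses. Multiplying by the number of such calls gives the length.

Just before a given toss, let $I_0\subset\dots\subset I_K$ be the windows of the calls in progress. There are three possibilities.

- If none of these calls is active, then $X\in g_K\mathbb Z\cap[0,L]$.
- If the lowest active call has level $k\ge1$, then $X$ has not changed since the current call at level $k-1$ began. Hence $X\in g_{k-1}\mathbb Z\cap I_k$.
- If the call at level $0$ is active, then $X\in\mathbb Z\cap I_0$.

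The number of possible values of $X$ is therefore at most
$$
(\rho r^2+1)+K(r^3+1)+(D_0+1)\le D_0+(K+5)r^3\le D_0+r^4.
$$
After the last toss, only the decision needs to be stored. ∎

### 3.3 The number of counted tosses

Throughout this subsection we assume that $|b|\le1/L$. Expectations include the internal randomness.

For a portion of the execution, let $N$ be the number of counted tosses. Let $Q$ be $N$ plus a charge of $g_k^2/4$ for each rounding at level $k$. We will use two elementary estimates.

First, $X-bN$ is a martingale, and the conditional variance of each of its increments is at most the corresponding increment of $Q$. Consider a portion of the execution between two fixed points of the schedule, started from $X=x$. Chebyshev's and Markov's inequalities give, for $0<h\le L$,
$$
\mathbb P_b(|X-x|>h)\le\frac{4\,\mathbb E_bQ}{h^2}+\frac{2|b|\,\mathbb E_bN}{h}\le\frac{6\,\mathbb E_bQ}{h^2}. \tag{3.5}
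$$

Second, let $J$ be a uniform $k$-window in an interval $I$ with endpoints in $g_k\mathbb Z$ and length $\lambda D_k$, where $\lambda\ge2$ is an integer. There are $(\lambda-1)r^2+1$ choices of $J$. For every $x\in g_k\mathbb Z\cap I$, at most $r^2$ of them contain $x$ in their interior, so
$$
\mathbb P(x\text{ is in the interior of }J)\le\frac1{\lambda-1}. \tag{3.6}
$$
If $x$ is also at distance at least $D_k$ from the endpoints of $I$, then exactly $r^2-4r+1$ choices contain $x$ in their core. In that case,
$$
\mathbb P(x\text{ is in the core of }J)\ge\frac{1-4/r}{\lambda}. \tag{3.7}
$$

**Lemma 3.3.** *Consider a call $\mathrm{Run}(k,I)$ started from $x\in g_k\mathbb Z\cap I$. Then $\mathbb E_bQ\le2V_k$. If $x$ is in the core of $I$, then also $\mathbb E_bN\ge V_k/2$.*

*Proof.* For the first assertion, we show by induction that
$$
\mathbb E_bQ\le(1+2/r)^{k+1}V_k. \tag{3.8}
$$
Note that $g_k^2=V_k/r$ and $V_k=r^2V_{k-1}$. For $k=0$, we have $Q\le V_0+V_0/(4r)$. For $k\ge1$, each of the $r^3$ subcalls is active with probability at most $1/(r-1)$, by (3.6), and inactive subcalls contribute nothing. Thus
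$$
\mathbb E_bQ\le\frac{r^3}{r-1}(1+2/r)^kV_{k-1}+\frac{V_k}{4r}
\le\Big(\frac r{r-1}+\frac1{4r}\Big)(1+2/r)^kV_k .
$$
This proves (3.8). Since $k+1\le r/32$, the right side of (3.8) is at most $2V_k$.

We may now apply (3.5) with $h=D_k/r$. At every fixed point of the call,
$$
\mathbb P_b(|X-x|>D_k/r)\le\frac{12r^2V_k}{D_k^2}=\frac{12}r. \tag{3.9}
$$
Suppose that $x$ is in the core. Outside the event in (3.9), the counter is then at distance at least $D_k/r$ from the endpoints of $I$. We claim that
$$
\mathbb E_bN\ge(1-16/r)^{k+1}V_k. \tag{3.10}
$$
For $k=0$, this holds because each toss is counted with probability at least $1-12/r$.

For $k\ge1$, we have $D_k/r=D_{k-1}$, and the window of each subcall is independent of the value of $X$ at its start. By (3.9) and (3.7), the subcall starts in the core of its window with probability at least $(1-12/r)(1-4/r)/r$. Conditioning on the start of each subcall and using the inductive hypothesis, we obtain
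$$
\mathbb E_bN\ge r^3\cdot\frac{1-16/r}{r}\cdot(1-16/r)^kV_{k-1}.
$$
This is (3.10). Finally, $(1-16/r)^{k+1}\ge1-16(k+1)/r\ge1/2$. ∎

**Proposition 3.4.** *If $\beta\le1/L$, the randomized program has advantage at least $2^{-12}\beta L$.*

*Proof.* Here $N$ and $Q$ refer to the whole execution. By (3.6) and Lemma 3.3,
$$
\mathbb E_bQ\le\frac{\rho^3r^3}{2^{10}}\cdot\frac2\rho\cdot2V_K=\frac{L^2}{2^8}.
$$
Apply (3.5) with $h=L/4$. At the start of each call at level $K$, the counter lies in $[L/4,3L/4]$ with probability at least $1-96/256\ge1/2$. Since $\rho\ge4$, it is then at distance at least $D_K$ from $0$ and $L$. By (3.7), it lies in the core of the chosen window with conditional probability at least $1/(2\rho)$. Lemma 3.3 now gives
$$
\mathbb E_bN\ge\frac{\rho^3r^3}{2^{10}}\cdot\frac12\cdot\frac1{2\rho}\cdot\frac{V_K}2=\frac{L^2}{2^{13}}.
$$
Because $X-bN$ is a martingale, the acceptance probability is
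$$
a(b)=\frac{\mathbb E_bX}L=\frac12+\frac{b\,\mathbb E_bN}L.
$$
Evaluating at $b=\pm\beta$ proves the proposition. ∎

### 3.4 Choice of the parameters

*Proof of Theorem 1.2.* Theorem 1.1 bounds the advantage by $3\beta(nw)^{1/3}$. Also, for $|b|\le1/2$, the Cauchy–Schwarz inequality gives
$$
|a'(b)|=\frac{\big|\mathrm{Cov}_b\big(\mathbf 1_{\rm accept},\sum_ix_i\big)\big|}{1-b^2}\le\frac12\sqrt{\frac n{1-b^2}}\le\sqrt n.
$$
The advantage is always at most $1$, so the upper bound in (1.2) follows.

For the lower bound, let $r=32\lceil\log_2n\rceil$, and take $C_0$ large enough that $w\ge2r^4$. We may assume that $\sqrt n\ge r^2$. Indeed, this excludes only finitely many $n$. For those, the program that outputs the first toss has advantage $\beta$, which suffices if $c$ is small enough.

Let $D_0$ be the largest multiple of $r^2$ not exceeding $\min\{w/2,\sqrt n\}$. Then $D_0\ge\frac14\min\{w,\sqrt n\}$. Put
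$$
L_*=(2^{10}nD_0)^{1/3}.
$$
Since $n\ge D_0^2$, we have $L_*\ge10D_0$. Let $K\ge0$ be the largest integer with $4r^KD_0\le L_*$, and let $\rho=\lfloor L_*/D_K\rfloor$. Then $4\le\rho<4r$ and $L_*/2\le L\le L_*$. Moreover, $2^K\le L_*/D_0\le n^{1/3}$, so $K+1\le r/32$. Thus (3.4) holds, and
$$
L\ge\min\{\sqrt n,(nw)^{1/3}\}.
$$

If $\beta\le1/L$, Proposition 3.4 gives advantage at least $2^{-12}\beta L$. If $\beta>1/L$, we keep each toss with probability $1/(\beta L)$ and otherwise replace it by an independent fair toss. The modified tosses have mean $\pm1/L$, so the advantage is at least $2^{-12}$.

In either case, the advantage is an average over the internal randomness, so some realization does at least as well. Replacing tosses requires no additional states. By Lemma 3.2, this realization is a deterministic program of length at most $n$ and width at most $w$. It ignores any remaining tosses. ∎

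*Proof of Corollary 1.3.* A program that solves the coin problem has advantage at least $1/3$. Theorem 1.1 then gives $3\beta(nw)^{1/3}\ge1/3$, which is the lower bound.

For the upper bound, let $c$ be the constant in Theorem 1.2, and set
$$
\ell=\lceil3/c^2\rceil,\qquad n'=\lfloor n/\ell\rfloor,\qquad w'=\Big\lceil\frac1{n'\beta^3}+C_0\log^4n\Big\rceil .
$$
If $C^2\ge2\ell$, then $n'\ge2$ and $n'\ge n/(2\ell)\ge\beta^{-2}$. Theorem 1.2 therefore provides a program of length $n'$ and width $w'$ with advantage at least $c$.

Run this program on $\ell$ disjoint blocks of tosses and record the number of acceptances. This takes width at most $(\ell+1)w'$. Accept if the fraction of acceptances exceeds $(a(\beta)+a(-\beta))/2$, where $a$ refers to a single block. By Chebyshev's inequality, each error probability is at most $1/(\ell c^2)\le1/3$. ∎

## 4 The majority function

*Proof of Corollary 1.8.* Negating an input variable preserves both the read-once property and the number of query vertices. For the first part we may therefore assume that $\hat f(i)\ge0$ for all $i$. Then $\sum_i|\hat f(i)|=a'(0)$, and (1.1) applies.

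For the second part, let $Z_n=n^{-1/2}\sum_ix_i$. The hypothesis says that
$$
\mathbb E_0[f\operatorname{sgn}Z_n]\ge\varepsilon. \tag{4.1}
$$
We will approximate $\operatorname{sgn}Z_n$ by a linear combination of likelihood ratios.

Let $Z$ be a standard Gaussian variable and let $e_h(z)=e^{hz-h^2/2}$. The functions $e_h$, $h\in\mathbb R$, span a dense subspace of $L^2$ of the Gaussian measure. Taking odd parts, we find finitely many numbers $h_j>0$ and $c_j\in\mathbb R$, depending only on $\varepsilon$, such that
$$
\mathbb E\Big|\operatorname{sgn}Z-\sum_jc_j\big(e_{h_j}(Z)-e_{-h_j}(Z)\big)\Big|<\frac\varepsilon2.
$$
The density of $\mathbb P_{h/\sqrt n}$ with respect to $\mathbb P_0$ is $\Lambda_h=\prod_i(1+hx_i/\sqrt n)$. For fixed $h$, we have $\Lambda_h=e_h(Z_n)(1+o(1))$ uniformly when $Z_n$ stays bounded, and $\mathbb E_0\Lambda_h^2\le e^{h^2}$. The central limit theorem and uniform integrability imply that, for all $n\ge n_0(\varepsilon)$,
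$$
\mathbb E_0\Big|\operatorname{sgn}Z_n-\sum_jc_j(\Lambda_{h_j}-\Lambda_{-h_j})\Big|\le\frac\varepsilon2.
$$
Combining this with (4.1) and Theorem 1.1 gives
$$
\frac\varepsilon2\le\sum_j|c_j|\,\big|a(h_j/\sqrt n)-a(-h_j/\sqrt n)\big|\le\frac{3S^{1/3}}{\sqrt n}\sum_j|c_j|h_j.
$$
Hence $S\ge c_\varepsilon n^{3/2}$ for $n\ge n_0(\varepsilon)$. For smaller $n$, (4.1) shows that $f$ is not constant. Thus $S\ge1$, and the bound holds after decreasing $c_\varepsilon$. The statement about width follows from $S\le nw$. ∎

## References

[1] T. Berg, O. Ordentlich and O. Shayevitz. Statistical inference with limited memory: a survey. arXiv:2312.15225.

[2] M. Braverman, S. Garg, Q. Li, S. Wang, D. P. Woodruff and J. Zhang. A new information complexity measure for multi-pass streaming with applications. arXiv:2403.20283.

[3] M. Braverman, S. Garg and D. P. Woodruff. The coin problem with applications to data streams. *Proc. FOCS*, 2020.

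[4] M. Braverman, S. Garg and O. Zamir. Tight space complexity of the coin problem. *Proc. FOCS*, 2021. ECCC TR21-083.

[5] J. Brody and E. Verbin. The coin problem, and pseudorandomness for branching programs. *Proc. FOCS*, 2010.

[6] L. A. Caffarelli and X. Cabré. *Fully Nonlinear Elliptic Equations*. American Mathematical Society, 1995.

[7] T. M. Cover. Hypothesis testing with finite statistics. *Ann. Math. Statist.* 40, 1969.

[8] M. E. Hellman and T. M. Cover. Learning with finite memory. *Ann. Math. Statist.* 41, 1970.

[9] R. Morris. Counting large numbers of events in small registers. *Comm. ACM* 21, 1978.

[10] J. Steinberger. The distinguishability of product distributions by read-once branching programs. *Proc. CCC*, 2013.

[11] T. Steinke, S. Vadhan and A. Wan. Pseudorandomness and Fourier growth bounds for width 3 branching programs. arXiv:1405.7028. (Appendix B gives the fixed-width counterpart of Corollary 1.8(1).)

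[12] L. G. Valiant. Short monotone formulae for the majority function. *J. Algorithms* 5, 1984.
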